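\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Colored points in balls and connections to stresses\\ in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Split a finite subset of $\R^d$ into $\lfloor (d+3)/2\rfloor$ color classes of equal size. Prodromou proved that one can pick a point of each color so that every ball containing the chosen points contains a positive proportion of the whole set. We show that this proportion can be taken to be $\frac{2}{e(d+3)^2}$, whereas the bounds previously available were exponentially small in $d$. When the points are picked at random, we determine the proportion up to an absolute constant, in every dimension and for every admissible number of colors.
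\end{abstract}

\section{Introduction}
Neumann-Lara and Urrutia \cite{NU} discovered that every finite planar set has two points which no disk can enclose without also enclosing a fixed proportion of the set. The geometry behind statements of this kind is seen by lifting to the paraboloid. If $B\subset\R^d$ is the closed ball with center $c$ and radius $\rho$, then $B=\{g_B\le 0\}$, where
\begin{equation}\label{eq:power}
g_B(x)=|x-c|^2-\rho^2=(x,|x|^2)\cdot(-2c,1)+|c|^2-\rho^2.
\end{equation}
The coefficient of $|x|^2$ does not depend on the ball, so $g_B-g_{B'}$ is an affine function of $x$. Hence, if $B$ contains a finite set $A$ and misses $A'$, while $B'$ contains $A'$ and misses $A$, then a hyperplane separates $A$ from $A'$. Crossings of simplices therefore force balls to pick up additional points.

In this paper we make this principle quantitative for colored sets in high dimensions. We use the following terminology.

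\begin{definition}
Let $P_1,\dots,P_k\subset\R^d$ be pairwise disjoint nonempty finite sets, called color classes, and let $P$ be their union. A subset of $P$ is rainbow if it has exactly one point in each class. The depth of $A\subset P$ is
\[
\delta(A):=\min\{|B\cap P|\colon B \text{ is a closed ball and } A\subset B\}.
\]
We also put
\[
n:=|P|,\qquad n_i:=|P_i|,\qquad h:=\sum_{i=1}^k\frac1{n_i},\qquad \kappa:=\Big\lfloor\frac{d+3}{2}\Big\rfloor.
\]
\end{definition}

No general position assumption is made. If the classes have equal size, then $h=k^2/n$.

\subsection{Deep rainbow sets}
We begin with the uncolored theorem of B\'ar\'any, Schmerl, Sidney and Urrutia.

\begin{theorem}[\cite{BSSU}]
For every $d$ there is $c_d>0$ such that every set of $n\ge\kappa$ points in $\R^d$ has a $\kappa$-element subset $A$ with $\delta(A)\ge c_dn$.
\end{theorem}

The number $\kappa$ cannot be lowered. In the plane, Edelsbrunner, Hasan, Seidel and Shen \cite{EHSS} obtained the asymptotic constant $\frac12-\frac1{\sqrt{12}}$; see also Ramos and Via\~na \cite{RV}. In high dimensions the original constant is exponentially small. Smorodinsky, Sulovsk\'y and Wagner \cite{SSW} raised it to roughly $\frac{4}{5ed^3}$.

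For colored sets there are two results. The first is due to Prodromou, and the second to Claverol, Huemer and Mart\'inez-Moraian.

\begin{theorem}[\cite{Pro}]\label{thm:Pro}
For every $d\ge2$ there is $c_d'>0$ such that any $\kappa$ color classes of equal size in $\R^d$ admit a rainbow set $A$ with $\delta(A)\ge c_d'n$.
\end{theorem}

\begin{theorem}[\cite{CHM}]\label{thm:CHM}
Two color classes of comparable sizes, in general position in the plane, admit a rainbow pair $A$ with
\[
\delta(A)\ge \frac{n_1+n_2-\sqrt{n_1^2+n_2^2}}{2}-o(n).
\]
\end{theorem}

Prodromou's constant is $\frac1{36}$ in the plane. To our knowledge, no lower bound on $c_d'$ better than an exponentially small one has been recorded. It is natural to ask whether $c_d'$ is polynomial in $1/d$, as $c_d$ is. Counting all $\kappa$-element subsets of small depth does not answer this, because only an exponentially small fraction of those subsets are rainbow. Our first result gives a positive answer, and it allows classes of arbitrary sizes.

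\begin{theorem}[deep rainbow set]\label{thm:main}
Let $d\geq1$. Any $\kappa$ color classes in $\R^d$ admit a rainbow set $A$ with
\[
\delta(A)\ge\frac{1}{2eh}.
\]
In particular, Theorem \ref{thm:Pro} holds with
\[
c_d'=\frac{1}{2e\kappa^2}\ge\frac{2}{e(d+3)^2}.
\]
\end{theorem}

\begin{remark}
Dividing an uncolored set into $\kappa$ nearly equal classes gives a $\kappa$-element subset of depth at least $\lfloor n/\kappa\rfloor/(2e\kappa)$. So the colored bound exceeds even the uncolored bound of \cite{SSW}, by a factor of order $d$. For $d=2$, Theorem \ref{thm:main} has the same order of magnitude as Theorem \ref{thm:CHM}, but the constant in \cite{CHM} is better.
\end{remark}

\subsection{Random rainbow sets}
Theorem \ref{thm:main} comes from an estimate for the distribution of the depth. This estimate also measures the gain from using more than $\kappa$ colors.

\begin{theorem}[random rainbow set]\label{thm:tail}
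Consider $k\ge\kappa$ color classes in $\R^d$, and put $s=k-\kappa+1$. If $A$ is a uniformly random rainbow set, then for every $t>0$,
\[
\Prob\big(\delta(A)\le t\big)\le\frac{1}{s!}\Big(\frac{2eht}{s}\Big)^s\le\Big(\frac{2e^2ht}{s^2}\Big)^s.
\]
In particular, if the classes have equal size, then with probability at least $1-2^{-s}$,
\[
\delta(A)>\frac{1}{4e^2}\cdot\frac{s^2}{k^2}\,n.
\]
\end{theorem}

Thus $(\frac12+\varepsilon)d$ colors already give a proportion that depends only on $\varepsilon$. The next theorem shows that the order $s^2n/k^2$ is correct.

\begin{theorem}\label{thm:sharp}
Let $k\ge\kappa$ and $s=k-\kappa+1$. For arbitrarily large $n$ there are $k$ color classes of equal size in $\R^d$ such that
\begin{itemize}
\item[(i)] at least nine tenths of the rainbow sets satisfy $\delta(A)\le 10^4s^2n/k^2$;
\item[(ii)] every rainbow set satisfies $\delta(A)\le k+sn/(k-1)$.
\end{itemize}
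\end{theorem}

\begin{remark}
Theorems \ref{thm:tail} and \ref{thm:sharp} determine the worst-case median depth of a rainbow set, for classes of equal size, up to an absolute constant. For the deepest rainbow set a gap remains. We prove that the best constant in Theorem \ref{thm:Pro} satisfies $d^{-2}\lesssim c_d'\lesssim d^{-1}$, but we do not determine its exponent. For even $d$ and sufficiently unbalanced classes, Theorem \ref{thm:main} is itself sharp up to an absolute constant; see Proposition \ref{prop:unbalanced}.
\end{remark}

\begin{remark}
The main step is a bound on the number of rainbow sets that lie in otherwise empty balls. For $k=\kappa$, this is a straight-line form of an inequality that Kalai, Nevo and Novik \cite{KNN} conjectured for embeddable balanced complexes, and the stresses we use come from their theory. We prove the bound by combining van Kampen's parity theorem \cite{vK} with anisotropy in characteristic two. The latter idea is due to Papadakis and Petrotou \cite{PP}; see also \cite{APP}. The passage from empty balls to balls with few points is the sampling method of Clarkson and Shor \cite{CS}.
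\end{remark}

\textbf{Notation.} We write $[k]=\{1,\dots,k\}$, and $X\lesssim Y$ means $X\le CY$ with an absolute constant $C$. An element $\sigma=(\sigma_1,\dots,\sigma_k)$ of a product of disjoint sets is identified with the set of its coordinates, and $\sigma_L=(\sigma_i)_{i\in L}$ for $L\subset[k]$. Two such tuples are disjoint exactly when they differ in every coordinate.

Section \ref{sec:prelim} collects the facts about crossings and stresses that we need. Section \ref{sec:connection} relates stresses to empty balls. Theorems \ref{thm:main} and \ref{thm:tail} are proved in Section \ref{sec:proofs}. The examples, including the proof of Theorem \ref{thm:sharp}, are in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}
In this section $\ell\ge2$, and $V_1,\dots,V_\ell$ are pairwise disjoint finite sets with union $V$. We write $\Omega=V_1\times\cdots\times V_\ell$.

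\subsection{Crossings of simplices}
Call a map from a finite set to $\R^{2\ell-2}$ \emph{generic} if the images of any $2\ell-1$ or fewer elements are affinely independent. Every map can be made generic by an arbitrarily small perturbation.

Under a generic map $f$, the images of $2\ell$ elements satisfy an affine dependence that is unique up to scaling and has no zero coefficient. So for disjoint $\sigma,\tau\in\Omega$, the simplices $\conv f(\sigma)$ and $\conv f(\tau)$ are either disjoint or meet in a single point interior to both. In the second case we say that they \emph{cross}. Whether they cross is unaffected by small perturbations of their vertices.

We need two classical parity statements.

\begin{lemma}[van Kampen \cite{vK}]\label{lem:odd}
Suppose that $|V_i|=3$ for all $i$, and let $f\colon V\to\R^{2\ell-2}$ be generic. Then the number of unordered pairs of disjoint tuples $\sigma,\tau\in\Omega$ whose simplices cross is odd.
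\end{lemma}

We recall how this follows from the Borsuk--Ulam theorem. For each $i$, the edges $\{v^+,w^-\}$ with distinct $v,w\in V_i$ form a hexagon. The join of these hexagons is a $(2\ell-1)$-sphere, on which exchanging signs is the antipodal map. Its facets correspond to ordered pairs of disjoint tuples. Send $v^\pm$ to $\pm(1,f(v))\in\R^{2\ell-1}$ and extend linearly. The zeros of this odd map are nondegenerate and interior to facets, and they correspond to the ordered crossing pairs. An odd map of this kind has an odd number of antipodal pairs of zeros; see \cite[Section 2.2]{Mat}.

\begin{lemma}\label{lem:even}
Let $U_1,\dots,U_\ell,U_1',\dots,U_\ell'$ be pairwise disjoint two-element sets, mapped generically to $\R^{2\ell-2}$. Then the number of pairs $(\sigma,\tau)\in\prod U_i\times\prod U_i'$ whose simplices cross is even.
\end{lemma}

Indeed, each of the two families of simplices is the image of the boundary of a cross-polytope. We thus have two $(\ell-1)$-cycles in general position in $\R^{2\ell-2}$. Their intersection number modulo $2$ vanishes because each of them bounds.

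\subsection{Stresses in characteristic two}
Let $S$ be a finite set containing $V$. Let $\F=\F_2(t_v\colon v\in S)$ be the field of rational functions over $\F_2$ with one variable for each element of $S$.

\begin{definition}
A function $z\colon\Omega\to\F$ is a stress if, for every $i\in[\ell]$ and every choice of the coordinates other than $\sigma_i$,
\[
\sum_{\sigma_i\in V_i}z(\sigma)=0\qquad\text{and}\qquad\sum_{\sigma_i\in V_i}z(\sigma)\,t_{\sigma_i}=0.
\]
\end{definition}

The stresses form the tensor product $Z_1\otimes\cdots\otimes Z_\ell$, where
\[
Z_i:=\Big\{u\in\F^{V_i}\colon \sum_{v\in V_i}u(v)=\sum_{v\in V_i}u(v)t_v=0\Big\}.
\]
For distinct $a,b,c\in V_i$, define $u^{abc}\in Z_i$ by
\[
u^{abc}(a)=t_b+t_c,\qquad u^{abc}(b)=t_a+t_c,\qquad u^{abc}(c)=t_a+t_b,
\]
and by zero elsewhere. If $|V_i|\le2$, then $Z_i=0$. Otherwise $Z_i$ has dimension $|V_i|-2$, and fixing $a,b$ while varying $c$ gives a basis. Hence the tensor products of vectors of the form $u^{abc}$ span the space of stresses. We call these products \emph{elementary stresses}.

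Put $u=u^{abc}$ and $D=(t_a+t_b)(t_b+t_c)(t_a+t_c)$. Expanding in characteristic two gives
\begin{equation}\label{eq:three}
u(v)u(w)(t_v+t_w)=D\quad\text{for distinct } v,w\in\{a,b,c\},\qquad \sum_{v}u(v)^2t_v=D.
\end{equation}

The next lemma is the anisotropy property mentioned in the introduction.

\begin{lemma}\label{lem:aniso}
For every nonzero function $z\colon\Omega\to\F$,
\[
R(z):=\sum_{\sigma\in\Omega}z(\sigma)^2\prod_{i=1}^\ell t_{\sigma_i}\ne0.
\]
\end{lemma}

\begin{proof}
After clearing denominators we may assume that every $z(\sigma)$ is a polynomial. All exponents occurring in $z(\sigma)^2$ are then even. So in each monomial of the term indexed by $\sigma$, the variables with odd exponent are exactly $t_{\sigma_1},\dots,t_{\sigma_\ell}$. Different terms have no monomial in common, and at least one term is nonzero.
\end{proof}

\section{Connection between stresses and empty balls}\label{sec:connection}
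We first show that the support of a nonzero stress always contains a crossing. We then use \eqref{eq:power} to see that rainbow sets lying in otherwise empty balls never cross, which limits their number.

Keep the notation of Section \ref{sec:prelim}. For $\sigma,\tau\in\Omega$ put
\[
W(\sigma,\tau):=\prod_{i=1}^\ell(t_{\sigma_i}+t_{\tau_i}).
\]
This weight is symmetric, and it vanishes whenever $\sigma$ and $\tau$ share a coordinate. Given a generic map $f\colon V\to\R^{2\ell-2}$, define the quadratic form
\[
Q(z):=\sum_{\{\sigma,\tau\}}z(\sigma)z(\tau)W(\sigma,\tau),
\]
where the sum runs over unordered pairs of disjoint tuples whose simplices cross.

\begin{lemma}\label{lem:identity}
For every stress $z$ we have $Q(z)=R(z)$. Consequently, the support of a nonzero stress contains two disjoint tuples whose simplices cross.
\end{lemma}

\begin{proof}
\textbf{Elementary stresses.} Let $z=u_1\otimes\cdots\otimes u_\ell$ be elementary. Let $D_i$ be the quantity $D$ in \eqref{eq:three} associated with $u_i$. By \eqref{eq:three}, every pair of disjoint tuples in the support of $z$ satisfies
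\[
z(\sigma)z(\tau)W(\sigma,\tau)=D_1\cdots D_\ell.
\]
The support is a product of three-element sets, so by Lemma \ref{lem:odd} it contains an odd number of crossing pairs. Therefore $Q(z)=D_1\cdots D_\ell$. The second identity in \eqref{eq:three} gives $R(z)=D_1\cdots D_\ell$ as well.

\textbf{Additivity.} We claim that $Q(z+z')=Q(z)+Q(z')$ for all stresses $z,z'$.

Choose a small perturbation $f'$ of $f$ such that $f$ and $f'$ together form a generic map on two disjoint copies of $V$. For arbitrary $\sigma,\tau\in\Omega$, let $\chi(\sigma,\tau)\in\F$ be $1$ if $\conv f(\sigma)$ meets $\conv f'(\tau)$, and $0$ otherwise. If $f'$ is close enough to $f$, then for disjoint tuples $\chi(\sigma,\tau)=1$ exactly when their simplices cross under $f$. Since $W$ vanishes on all other pairs,
\[
Q(z+z')-Q(z)-Q(z')=\sum_{(\sigma,\tau)\in\Omega^2}\chi(\sigma,\tau)\,z(\sigma)z'(\tau)\,W(\sigma,\tau).
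\]
For functions $y,y'$ on $\Omega$ and for $I\subset[\ell]$, write
\[
\langle y,y'\rangle:=\sum_{(\sigma,\tau)\in\Omega^2}\chi(\sigma,\tau)y(\sigma)y'(\tau),\qquad y_I(\sigma):=y(\sigma)\prod_{i\in I}t_{\sigma_i}.
\]
Expanding the product that defines $W$, we obtain
\begin{equation}\label{eq:polar}
Q(z+z')-Q(z)-Q(z')=\sum_{I\subset[\ell]}\big\langle z_I,\,z'_{[\ell]\setminus I}\big\rangle.
\end{equation}

Let $C_i\subset\F^{V_i}$ be the space of vectors whose entries sum to zero. If $u\in Z_i$, then both $u$ and $v\mapsto u(v)t_v$ belong to $C_i$. Hence $z_I$ and $z'_{[\ell]\setminus I}$ belong to $C_1\otimes\cdots\otimes C_\ell$. This space is spanned by the indicator functions of the products $U_1\times\cdots\times U_\ell$ with $U_i\subset V_i$ and $|U_i|=2$. By Lemma \ref{lem:even}, applied in the two copies of $V$, the pairing of any two such indicator functions is zero. So every term on the right of \eqref{eq:polar} vanishes, and the claim follows.

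\textbf{Conclusion.} The form $R$ is additive because $\F$ has characteristic two. Both $Q$ and $R$ are multiplied by $\lambda^2$ when $z$ is multiplied by $\lambda\in\F$. They agree on the elementary stresses, which span, so they agree on all stresses.

If $z$ is a nonzero stress, then $Q(z)\neq0$ by Lemma \ref{lem:aniso}. Some term of the sum defining $Q(z)$ is therefore nonzero, which gives the required pair.
\end{proof}

Now let $S_1,\dots,S_k\subset\R^d$ be pairwise disjoint finite sets with union $S$. Say that $\sigma\in S_1\times\cdots\times S_k$ is \emph{isolated in $S$} if $B\cap S=\sigma$ for some closed ball $B$.

\begin{lemma}\label{lem:separate}
Let $\sigma,\tau$ be isolated in $S$, and let $L\subset[k]$ be nonempty. If $\sigma_i\ne\tau_i$ for every $i\in L$, then
\[
\conv\sigma_L\cap\conv\tau_L=\emptyset.
\]
\end{lemma}

\begin{proof}
Choose balls with $B\cap S=\sigma$ and $B'\cap S=\tau$. The classes are disjoint, so no point of $\sigma_L$ belongs to $\tau$. Hence $g_B\le0<g_{B'}$ on $\sigma_L$. In the same way $g_{B'}\le0<g_B$ on $\tau_L$. By \eqref{eq:power} the function $g_B-g_{B'}$ is affine. It is negative on $\sigma_L$ and positive on $\tau_L$, and so also on their respective convex hulls.
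\end{proof}

\begin{proposition}\label{prop:empty}
Let $k\ge\kappa$ and $s=k-\kappa+1$. The number of tuples that are isolated in $S$ is at most
\[
N:=2^s\sum_{\substack{I\subset[k]\\ |I|=s}}\ \prod_{i\notin I}|S_i|.
\]
\end{proposition}

\begin{proof}
Let $K$ be the set of isolated tuples, and suppose that $|K|>N$. We work over $\F=\F_2(t_v\colon v\in S)$.

Given $z\colon S_1\times\cdots\times S_k\to\F$, a set $I\subset[k]$ and $\varepsilon\in\{0,1\}^I$, define a function on $\prod_{i\notin I}S_i$ by summing out the coordinates in $I$:
\[
z^{I,\varepsilon}(\sigma_{[k]\setminus I}):=\sum_{\sigma_I}z(\sigma)\prod_{i\in I}t_{\sigma_i}^{\varepsilon_i}.
\]
The conditions
\begin{equation}\label{eq:conditions}
z^{I,\varepsilon}=0\qquad\text{for all } I\subset[k] \text{ with } |I|=s \text{ and all } \varepsilon\in\{0,1\}^I
\end{equation}
amount to $N$ homogeneous linear equations. Since $|K|>N$, they have a nonzero solution $z$ supported in $K$.

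Among the pairs $(I,\varepsilon)$ with $|I|\le s-1$ and $z^{I,\varepsilon}\ne0$, choose one with $|I|$ as large as possible. Such pairs exist, because $I=\emptyset$ gives $z$ itself. Put
\[
y=z^{I,\varepsilon},\qquad L=[k]\setminus I,\qquad \ell=|L|.
\]
For $i\in L$, summing out the coordinate $i$ of $y$ with weight $1$ or $t_{\sigma_i}$ gives a function of the form $z^{I\cup\{i\},\varepsilon'}$. This function vanishes, by \eqref{eq:conditions} if $|I|=s-1$ and by maximality otherwise. Thus $y$ is a nonzero stress on $\prod_{i\in L}S_i$. Each tuple in its support is of the form $\sigma_L$ with $\sigma\in K$.

We have $\ell\ge k-s+1=\kappa\geq2$, and hence $d\le2\kappa-2\le2\ell-2$. Regard $\R^d$ as a subspace of $\R^{2\ell-2}$. By Lemma \ref{lem:separate}, any two disjoint tuples in the support of $y$ have disjoint convex hulls. There are finitely many such pairs and the hulls are compact, so they stay disjoint when the inclusion of $\bigcup_{i\in L}S_i$ into $\R^{2\ell-2}$ is perturbed slightly to a generic map. This contradicts Lemma \ref{lem:identity}.
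\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:tail}}\label{sec:proofs}
Both theorems are deduced from the following exponential moment bound.

\begin{theorem}\label{thm:moment}
Consider $k\ge\kappa$ color classes in $\R^d$, put $s=k-\kappa+1$, and let $A$ be a uniformly random rainbow set. Then for every $0<p<1$,
\[
\E\,(1-p)^{\delta(A)-k}\le\frac1{s!}\Big(\frac{2h}{p}\Big)^s.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
We always have $\delta(A)\ge k$, so we may assume that $t\ge k$. Since $s<k$, we may take $p=s/t$ in Theorem \ref{thm:moment}. If $\delta(A)\le t$, then
\[
(1-p)^{\delta(A)-k}\ge(1-p)^{t-s}=\big((1-p)^{1/p-1}\big)^s\ge e^{-s}.
\]
It follows that
\[
e^{-s}\,\Prob\big(\delta(A)\le t\big)\le\frac1{s!}\Big(\frac{2ht}{s}\Big)^s,
\]
which is the first inequality. The second follows from $s!\ge(s/e)^s$. For classes of equal size, take $h=k^2/n$ and $t=s^2/(4e^2h)$.
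\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:tail} with $k=\kappa$, so that $s=1$, and let $t$ be the largest depth of a rainbow set. Then
\[
1=\Prob\big(\delta(A)\le t\big)\le2eht,
\]
so $t\ge1/(2eh)$. For classes of equal size, $h=\kappa^2/n$ and $\kappa\le(d+3)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
For each rainbow set $A$, fix a closed ball $B_A\supset A$ with $|B_A\cap P|=\delta(A)$. Form $S\subset P$ by keeping each point independently with probability $p$, and put $S_i=S\cap P_i$.

The event $B_A\cap S=A$ has probability $p^k(1-p)^{\delta(A)-k}$. When it occurs, $A$ is isolated in $S$. The sizes $|S_i|$ are independent, with means $pn_i$. Taking expectations in Proposition \ref{prop:empty}, we get
\[
\sum_{A\text{ rainbow}}p^k(1-p)^{\delta(A)-k}\le2^sp^{k-s}\sum_{|I|=s}\ \prod_{i\notin I}n_i.
\]
Dividing by $p^kn_1\cdots n_k$ gives
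\[
\E\,(1-p)^{\delta(A)-k}\le\Big(\frac2p\Big)^s\sum_{|I|=s}\ \prod_{i\in I}\frac1{n_i}\le\Big(\frac2p\Big)^s\frac{h^s}{s!}.
\]
The last step holds because each product appears $s!$ times in the expansion of $h^s$.
\end{proof}

\begin{remark}
Balls entered the argument only through Lemma \ref{lem:separate}. The same proof therefore applies to any family of sets $\{g\le0\}$ for which the differences $g-g'$ are affine functions of a fixed map into some $\R^m$, with $\kappa$ replaced by $\lfloor(m+3)/2\rfloor$.

For example, normalize the quadratic polynomials defining ellipsoids in $\R^d$ so that their quadratic parts have trace one. Then we may take $m=d(d+3)/2-1$. So Theorem \ref{thm:main} holds for ellipsoids with $\lfloor d(d+3)/4\rfloor+1$ colors, which is the number of points in the uncolored theorem of B\'ar\'any and Larman \cite{BL}.
\end{remark}

\section{Sharpness of Theorems \ref{thm:main} and \ref{thm:tail}}\label{sec:sharp}
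Our examples lie on the moment curve $\gamma(x)=(x,x^2,\dots,x^d)$, $x>0$. Its behavior with respect to spheres is well known from the study of Voronoi diagrams \cite{Sei}. By a \emph{run} of a set $J\subset[n]$ we mean a maximal block of consecutive integers in $J$.

\begin{lemma}\label{lem:curve}
Let $J\subset[n]$. Suppose that $J$ has at most $\kappa-1$ runs, or that $d$ is even, $1\in J$, and $J$ has at most $\kappa$ runs. Then there is a closed ball $B$ with $B\cap\gamma([n])=\gamma(J)$.
\end{lemma}

\begin{proof}
Let $0<x_0<\dots<x_d$. The points $\gamma(x_i)$ are affinely independent, so they lie on the boundary of a ball $B$. In the polynomial $g_B(\gamma(x))$, all coefficients of degree greater than $d$ are nonnegative, and the leading one is positive. By Descartes' rule of signs, it has at most $d+1$ positive roots, counted with multiplicity. So for $x>0$ it has the same sign as $\prod_i(x-x_i)$.

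If $d$ is odd, the set of $x>0$ with $\gamma(x)\in B$ is therefore
\[
[x_0,x_1]\cup\dots\cup[x_{d-1},x_d],
\]
and if $d$ is even it is
\[
(0,x_0]\cup[x_1,x_2]\cup\dots\cup[x_{d-1},x_d].
\]
In both cases there are $\kappa-1$ compact intervals. Place their endpoints at distance $\frac14$ outside the runs of $J$, and put any unused intervals to the right of $n+1$. For even $d$, use $(0,x_0]$ for the run containing $1$ if there is one, and take $x_0=\frac14$ otherwise.
\end{proof}

In particular, with fewer than $\kappa$ colors on this curve, every rainbow set lies in a ball containing no other point of $P$. So the assumption $k\ge\kappa$ is necessary.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $n=km$ and
\[
P_i=\{\gamma(ku+i)\colon 0\le u<m\},\qquad i\in[k].
\]
We identify $P$ with $[n]$. A rainbow set $A$ has $k-1$ gaps between consecutive elements, some of which may be empty. If we add to $A$ all the integers in $s$ of these gaps, the resulting set has at most $k-s=\kappa-1$ runs. By Lemma \ref{lem:curve},
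\begin{equation}\label{eq:gaps}
\delta(A)\le k+(\text{number of integers in the $s$ smallest gaps}).
\end{equation}
The gaps contain at most $n$ integers in total, so (ii) follows.

We turn to (i). If $k\le100s$, it follows from $\delta(A)\le n$. Assume that $k>100s$, and put $b=\lfloor k^2/(100s)\rfloor$. Take $m$ to be a large multiple of $b$, and divide $[n]$ into $b$ intervals of length $n/b$. Each interval contains $m/b$ points of each color. Hence the $k$ points of a random rainbow set fall into these intervals independently and uniformly.

Reveal the points in order of color. Call a point a \emph{repeat} if its interval contains an earlier point, and let $X$ be the number of repeats. Exactly $X$ gaps lie between two points of the same interval, and each of these gaps has fewer than $n/b$ integers. If $X\ge s$, then \eqref{eq:gaps} gives, for large $n$,
\[
\delta(A)\le k+\frac{sn}{b}\le k+\frac{200s^2n}{k^2}\le\frac{10^4s^2n}{k^2}.
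\]

It remains to bound $\Prob(X<s)$. Consider one of the last $\lfloor k/2\rfloor$ points. If fewer than $s$ repeats precede it, then at least $k/2-s\ge0.49k$ intervals are already occupied. It is then a repeat with conditional probability at least $0.49k/b\ge49s/k$. Therefore $\Prob(X<s)\le\Prob(Y<s)$, where $Y$ is binomial with $\lfloor k/2\rfloor$ trials and success probability $49s/k$. We have $\E Y\ge24s$ and $\operatorname{Var}Y\le\E Y$, so Chebyshev's inequality gives
\[
\Prob(Y<s)\le\frac{\E Y}{(\E Y-s)^2}\le\frac{24s}{(23s)^2}<\frac1{10}.\qedhere
\]
\end{proof}

Our last example concerns classes of unequal sizes.

\begin{proposition}\label{prop:unbalanced}
Let $d$ be even, and let $n_1\le\dots\le n_\kappa$ be positive integers. There are color classes in $\R^d$ of these sizes for which every rainbow set satisfies
\[
\delta(A)\le n_1+\kappa-1.
\]
\end{proposition}

\begin{proof}
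Let $P_1=\gamma([n_1])$, and distribute the remaining points of $\gamma([n])$ among the other classes in any way that gives the required sizes. For a rainbow set $A$, the parameters of $A\cup P_1$ include $1$ and form at most $\kappa$ runs. Now apply Lemma \ref{lem:curve}.
\end{proof}

Thus, for even $d$, Theorem \ref{thm:main} is sharp up to an absolute constant whenever $n_1\ge\kappa$ and $h\lesssim1/n_1$. The second condition holds, for instance, when $n_i\ge i^2n_1$ for all $i$.

\begin{thebibliography}{99}

\bibitem{APP} K. Adiprasito, S. A. Papadakis and V. Petrotou, \emph{Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles}, arXiv:2101.07245.

\bibitem{BL} I. B\'ar\'any and D. G. Larman, \emph{A combinatorial property of points and ellipsoids}, Discrete Comput. Geom. \textbf{5} (1990), 375--382.

\bibitem{BSSU} I. B\'ar\'any, J. H. Schmerl, S. J. Sidney and J. Urrutia, \emph{A combinatorial result about points and balls in Euclidean space}, Discrete Comput. Geom. \textbf{4} (1989), 259--262.

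\bibitem{CS} K. L. Clarkson and P. W. Shor, \emph{Applications of random sampling in computational geometry, II}, Discrete Comput. Geom. \textbf{4} (1989), 387--421.

\bibitem{CHM} M. Claverol, C. Huemer and A. Mart\'inez-Moraian, \emph{On circles enclosing many points}, arXiv:1907.06601.

\bibitem{EHSS} H. Edelsbrunner, N. Hasan, R. Seidel and X. J. Shen, \emph{Circles through two points that always enclose many points}, Geom. Dedicata \textbf{32} (1989), 1--12.

\bibitem{KNN} G. Kalai, E. Nevo and I. Novik, \emph{Bipartite rigidity}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5515--5545.

\bibitem{vK} E. R. van Kampen, \emph{Komplexe in euklidischen R\"aumen}, Abh. Math. Sem. Univ. Hamburg \textbf{9} (1933), 72--78.

\bibitem{Mat} J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{NU} V. Neumann-Lara and J. Urrutia, \emph{A combinatorial result on points and circles on the plane}, Discrete Math. \textbf{69} (1988), 173--178.

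\bibitem{PP} S. A. Papadakis and V. Petrotou, \emph{The characteristic 2 anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem{Pro} M. N. Prodromou, \emph{A combinatorial property of points and balls, a colored version}, Discrete Comput. Geom. \textbf{38} (2007), 641--650.

\bibitem{RV} P. A. Ramos and R. Via\~na, \emph{Depth of segments and circles through points enclosing many points: a note}, arXiv:0803.1088.

\bibitem{Sei} R. Seidel, \emph{Exact upper bounds for the number of faces in $d$-dimensional Voronoi diagrams}, in Applied Geometry and Discrete Mathematics: The Victor Klee Festschrift, Amer. Math. Soc., 1991.

\bibitem{SSW} S. Smorodinsky, M. Sulovsk\'y and U. Wagner, \emph{On center regions and balls containing many points}, in Computing and Combinatorics (COCOON 2008), Lecture Notes in Comput. Sci. \textbf{5092}, Springer, 2008, 363--373.

\end{thebibliography}

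\end{document}
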